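# Optimal bounds on the luminosity of phantom compact objects under spherical accretions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive pointwise bounds on the image of a static, spherically symmetric compact object with phantom scalar hair, for an arbitrary scalar potential. Under both static and infalling spherical accretion, and for a class of emissivities containing the usual $1/r^2$ law, every point of the shadow is brighter than for the Schwarzschild black hole with the same shadow radius. Canonical hair has the opposite effect. For the $1/r^2$ law we also find optimal upper bounds. With infalling gas, the intensity fills exactly the interval between the Schwarzschild and Ellis wormhole values. With static gas, the center of a phantom black hole can be brighter than that of the Schwarzschild black hole of equal mass, by a factor whose supremum is $64(3+\sqrt3)/81\approx3.74$. Outside the shadow the static image is never darker than this Schwarzschild image. For the Bronnikov–Fabris solution we prove the darkening previously found numerically, and we show that the reported jump in intensity is absent.

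## I. Introduction

With the image of M87* [1], the brightness distribution near a black hole became an observable. An image carries two kinds of information: the size of the shadow, and the intensity inside and around it. The size is controlled by general theorems. Under suitable energy conditions, Schwarzschild has the largest shadow among static spherical black holes of a given mass [2,3]. Walia, Georgiev and Chan [4] recently bounded the time delay and Lyapunov exponent of the photon ring as well. They noted that the demagnification of the ring cannot distinguish static scalar hair from vacuum. Different black holes can also have identical shadows [5].

The intensity is usually computed one metric at a time, most simply with optically thin spherical accretion [6,7]. Narayan, Johnson and Gammie [7] analyzed the Schwarzschild case, including the logarithmic divergence at the shadow edge. Other metrics and emissivities were examined in Refs. [8,9], and regular black holes with nearly equal shadows were compared in Ref. [10]. The Ellis wormhole [11] was imaged in Ref. [12]. Takahashi and Nakashi [13] simulated synchrotron emission around an Ellis–Bronnikov wormhole. They found a brighter shadow than for a Schwarzschild black hole with the same ring size, and attributed this to the absence of a horizon. We know of no earlier pointwise comparison of intensities that holds for all scalar potentials.

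A phantom scalar has negative kinetic energy and can support regular black holes and wormholes [14]. Qin, Chen and Jing [15] computed the images of one such solution, due to Bronnikov and Fabris. They found numerically that the hair enlarges and darkens the shadow and slightly brightens the outer image. They also reported a jump in intensity at a critical phantom charge. This leaves open which effects belong to phantom hair in general and which belong to that one potential. Here we determine the optimal range of the intensity inside the shadow over all potentials. The darkening at fixed mass turns out to depend on the potential. The universal effect is a *brightening at fixed shadow radius*, which occurs with or without a horizon.

In Sec. II we derive the bounds for an arbitrary potential, first with static and then with infalling gas. In Sec. III we return to the Bronnikov–Fabris solution. Sec. IV contains a summary.

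## II. Image of a static phantom compact object with an arbitrary potential under spherical accretions

We begin with the action

$$S=\int\sqrt{-g}\,d^4x\left[R-\varepsilon g^{\mu\nu}\partial_\mu\Phi\partial_\nu\Phi-2V(\Phi)\right],\tag{1}$$

where $\varepsilon=-1$ for a phantom field and $\varepsilon=+1$ for a canonical one. The field is phantom unless stated otherwise. For $\Phi=\Phi(x)$ and

$$ds^2=-F(x)dt^2+\frac{dx^2}{F(x)}+r(x)^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad U\equiv\frac F{r^2},\tag{2}$$

the field equations are [14]

$$\frac{2r''}{r}=-\varepsilon\Phi'^2,\qquad (r^2F')'=-2r^2V,\qquad U'=-\frac{2x}{r^4}.\tag{3}$$

An integration constant has been absorbed into the origin of $x$. Conversely, any $r(x)$ with $r''>0$ gives a phantom solution through Eq. (3), since $\Phi$ is then monotonic and $V(\Phi)$ is well defined [14].

Asymptotic flatness means that $F\to1$ and $r-x\to3M$ as $x\to\infty$. Then

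$$U(x)=\int_x^\infty\frac{2y\,dy}{r(y)^4},\tag{4}$$

and $F=1-2M/r+o(1/r)$. Thus $M$ is the mass, which we take to be positive.

By a *compact object* we mean a smooth solution with $r,F>0$ for $x>x_0$, of one of two types. For a *black hole*, $x_0$ is finite, and $F\to0$ there while $r$ has a positive limit. For a *wormhole*, $x_0=-\infty$. In the first case $U$ vanishes at both ends, so $x_0<0$ by Eq. (3).

The function $r-x$ is convex and has a finite limit, so it is nonincreasing. Hence

$$r''\ge0,\qquad r'\le1,\qquad r\ge x+3M.\tag{5}$$

All three inequalities are reversed for a canonical field.

A photon with unit energy and impact parameter $b$ obeys

$$\left|\frac{dx}{d\lambda}\right|=\mu\equiv\sqrt{1-b^2U}.\tag{6}$$

The only critical point of $U$ is its maximum at $x=0$, so the shadow radius is $b_{ph}=U(0)^{-1/2}$. We define

$$m=\frac{b_{ph}}{3\sqrt3},\qquad r_m(x)=x+3m,\qquad U_m(x)=\frac{x+m}{(x+3m)^3}.\tag{7}$$

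On $x>-m$, these functions describe the Schwarzschild black hole with the *same shadow*. A subscript $M$ will denote the Schwarzschild black hole with the *same mass*. Equations (4) and (5) give $m\ge M$.

We consider optically thin gas filling the region $x>x_0$, with a continuous emissivity $j(r)>0$ and redshift factor $g$. The observed intensity is

$$I(b)=\int_\gamma g^sj(r)\,d\lambda,\qquad s>0.\tag{8}$$

The frequency-integrated intensity has $s=3$. The formulas of Ref. [15] have $j=r^{-2}$, with $s=2$ for static gas and $s=3$ for infalling gas. We call these the *standard models*. Spacetimes are compared with the same $j$ and $s$, and the Schwarzschild intensities $I_m$ and $I_M$ are assumed finite away from their shadow edges.

A ray with $b<b_{ph}$ has no turning point. Its intensity therefore has the form $\int_{x_0}^\infty H(r,U)dx$. We first prove a comparison that serves both flows. Suppose that $H>0$ is nondecreasing in $r$ and strictly increasing in $U$.

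Equality of the shadow radii means that $\int_0^\infty x(r^{-4}-r_m^{-4})dx=0$. The nonincreasing function $r-r_m$ must therefore vanish at some $x_1>0$. We have $r\ge r_m$ for $x\le x_1$ and $r\le r_m$ for $x\ge x_1$.

For $x\le x_1$ we compare the two spacetimes at equal $x$. For either sign of $x$ in their common domain,

$$U(x)-U_m(x)=\int_0^x2y\left(r_m^{-4}-r^{-4}\right)dy\ge0.\tag{9}$$

In particular $U$ cannot vanish at any $x>-m$, so $x_0\le-m$.

For $x>x_1$ we compare at equal areal radius. Put $\rho_1=r(x_1)=x_1+3m$. By convexity, each $\rho>\rho_1$ is attained at a unique point $X(\rho)>x_1$, and $0<r'\le1$ there. Thus $dX/d\rho\ge1$. Moreover $X\ge\rho-3m>0$, because $r\le r_m$. It follows that

$$U(X(\rho))=\int_\rho^\infty\frac{2X}{\tilde\rho^4}\frac{dX}{d\tilde\rho}\,d\tilde\rho\ge\int_\rho^\infty\frac{2(\tilde\rho-3m)}{\tilde\rho^4}\,d\tilde\rho=U_m(\rho-3m).\tag{10}$$

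Adding the two regions, we obtain

$$\begin{aligned}\int_{x_0}^\infty H(r,U)dx&\ge\int_{-m}^{x_1}H(r,U)dx+\int_{\rho_1}^\infty H\big(\rho,U(X)\big)\frac{dX}{d\rho}d\rho\\&\ge\int_{-m}^\infty H(r_m,U_m)dx.\end{aligned}\tag{11}$$

Equality requires $U=U_m$, and hence $r=r_m$, on $(-m,x_1)$. Then $r'(x_1)=1$, and Eq. (5) forces $r=r_m$ for $x>x_1$ too. So equality holds only for a Schwarzschild exterior.

For a canonical black hole, $r-r_m$ is nondecreasing and $r'\ge1$. Equations (9) and (10) are reversed, $x_0\ge-m$, and $X(\rho)$ covers all of $x>x_1$. Equation (11) is therefore reversed, with the same equality case.

### A. Image of a phantom compact object with the static spherical accretion

For gas at rest, $g=\sqrt F=r\sqrt U$, and

$$H=\frac{r^sj(r)\,U^{s/2}}{\sqrt{1-b^2U}}.\tag{12}$$

Equation (11) gives our first result.

**Result 1.** *Let the gas be static and $r^sj(r)$ nondecreasing. Every phantom compact object satisfies $I(b)\ge I_m(b)$ for $0\le b<b_{ph}$. Every canonical black hole satisfies $I(b)\le I_m(b)$. Equality at a single $b$ implies a Schwarzschild exterior.*

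We now look for the brightest black hole with given $M$ and $b_{ph}$ in the standard model, where $H=U/\sqrt{1-b^2U}$. Define $\kappa\in[1,3)$ by

$$\frac mM=\frac{3\kappa-1}{\kappa^2(3-\kappa)}=1+\frac{(\kappa-1)^3}{\kappa^2(3-\kappa)}.\tag{13}$$

The right side increases from $1$ to $\infty$, so $\kappa$ is unique. Let

$$\ell(x)=3\kappa m-\frac x\kappa,\qquad \hat r(x)=\max\{x+3M,\ \ell(x)\}.\tag{14}$$

The two lines meet at $x_w=(\kappa-1)r_w/2\ge0$, where $\hat r=r_w\equiv6M/(3-\kappa)$. Set

$$\hat U(x)=\begin{cases}U_M(x),&x\ge x_w,\\ U_m(-x/\kappa^2),&x\le x_w,\end{cases}\qquad \hat I(b)=\int_{-\infty}^\infty\frac{\hat U\,dx}{\sqrt{1-b^2\hat U}}.\tag{15}$$

Both branches equal $\kappa/(3r_w^2)$ at $x_w$. Substitution gives $\hat U'=-2x/\hat r^4$, $\hat U(0)=b_{ph}^{-2}$ and $\hat U(\pm\infty)=0$. This geometry is a thin-shell wormhole made of two Schwarzschild regions. For $\kappa=1$ it is Visser's symmetric wormhole [16] with throat radius $3M$.

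We claim that $U\le\hat U$ for every phantom black hole with these values of $M$ and $b_{ph}$. The argument counts sign changes, a method familiar from moment inequalities [17,18]. The difference $D=U-\hat U$ satisfies

$$D'=2x\left(\hat r^{-4}-r^{-4}\right),\qquad D(0)=D(\infty)=0,\qquad D(x_0)\le0.\tag{16}$$

As one moves away from $x=0$ in either direction, $D$ rises where $r>\hat r$ and falls where $r<\hat r$.

Suppose that $D>0$ somewhere on one side of the origin. On that side $D$ must rise at some point and fall at a more distant one. At the first point $r>\hat r\ge\ell$. At the second $r<\hat r$, which implies $r<\ell$ because $r\ge x+3M$. Since $r-\ell$ is convex, it is then positive at the origin and on the whole opposite side. On that opposite side $r\ge\hat r$, with strict inequality near the origin because $\hat r(0)=\ell(0)$. Hence $D$ rises from zero there and never falls, contradicting its end value in Eq. (16). This proves the claim. A smooth $r$ cannot coincide with $\hat r$, so $I(b)<\hat I(b)$.

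To see that neither bound can be improved, consider

$$r=x+3M+\frac\eta2\left[\sqrt{(x-d)^2+\delta^2}-(x-d)\right],\qquad\eta,\delta>0.\tag{17}$$

These functions have $r''>0$ and define phantom solutions of mass $M$. Their potentials are analytic in $\Phi$. This remains true at the asymptotic value of $\Phi$, since $V$ and $\Phi$ are analytic in $1/x$ there and $d\Phi/d(1/x)\ne0$.

For the lower bound with $m>M$, fix $\delta$, take $\eta=3(m-M)/d$, and let $d\to\infty$. Then $r\to r_m$ on compact sets and $U\to U_m$ uniformly on $[-2m,\infty)$. Since $U_m(-2m)<0$, these solutions have horizons, which tend to $x=-m$. As $U\le U_M$ for $x>0$, dominated convergence gives $I(b)\to I_m(b)$.

For the upper bound, take $d=x_w$ and $\eta=1+1/k$ with $k>\kappa$. At $\delta=0$, Eq. (4) gives

$$U(-\infty)=\frac{(1+k)(\kappa-k)}{3r_w^2}<0.\tag{18}$$

The estimate $r\ge r_w+|x-x_w|/k$ allows limits to be taken inside Eq. (4). The solution is therefore a black hole for sufficiently small $\delta$. Letting $k\to\kappa$ and $\delta\to0$ through such black holes, we have $U\to\hat U$ uniformly. Fatou's lemma gives $\liminf I(b)\ge\hat I(b)$. The upper bound and its continuity in $\kappa$ then give $I(b)\to\hat I(b)$.

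At the center, elementary integration yields $I_m(0)=1/(4m)$ and $\hat I(0)=(3+\kappa+\kappa^2+3\kappa^3)/(6r_w)$. We arrive at the following.

**Result 2.** *In the standard static model, every phantom black hole satisfies*

$$I_m(b)\le I(b)<\hat I(b),\qquad0\le b<b_{ph}.\tag{19}$$

*Each bound is approached by black holes of mass $M$ with analytic potentials, whose shadow radii tend to the prescribed $b_{ph}$. In particular,*

$$\frac{3\sqrt3M}{b_{ph}}\le\frac{I(0)}{I_M(0)}<\frac{9+2\kappa^2+8\kappa^3-3\kappa^4}{9}\le\frac{64(3+\sqrt3)}{81}.\tag{20}$$

The derivative of the quartic is $4\kappa(1+6\kappa-3\kappa^2)$, so its maximum lies at $\kappa=1+2/\sqrt3$. This gives the last constant, which is therefore optimal. Thus phantom hair can make the center almost four times brighter at fixed mass.

Let us turn to the region $b>b_{ph}$. Here the ray stays in $x>0$, and we can use $U$ as the integration variable:

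$$I(b)=\int_0^{1/b^2}\frac{U^{s/2}}{\sqrt{1-b^2U}}\,W\,dU,\qquad W=\frac{r^{s+4}j(r)}{x}.\tag{21}$$

A bar will denote values in the Schwarzschild spacetime of mass $M$ at the same $U$. Since $U\le U_M$ for $x>0$, we have $x\le\bar x$. The ratio $q=x/r$ then obeys $q\le x/(x+3M)\le\bar q$.

Inserting $r(y)\le r(x)+y-x$ into Eq. (4) gives $F\ge(1+2q)/3$, with equality for Schwarzschild. The function $T(q)=q[3/(1+2q)]^{3/2}$ increases on $(0,1)$, since $T'/T=(1-q)/[q(1+2q)]$. Therefore

$$\frac x{r^4}=\frac{U^{3/2}q}{F^{3/2}}\le U^{3/2}T(q)\le U^{3/2}T(\bar q)=\frac{\bar x}{\bar r^4}.\tag{22}$$

Assume that $r^sj$ is nonincreasing and $r^{s+4}j$ is nondecreasing. If $r\ge\bar r$, then $W\ge\bar W$ follows from $x\le\bar x$. If $r\le\bar r$, it follows from Eq. (22). Unless $r=x+3M$ along the whole ray, $x<\bar x$ on an interval, and there both conclusions are strict.

**Result 3.** *Let the gas be static, with $r^sj$ nonincreasing and $r^{s+4}j$ nondecreasing. Every phantom compact object satisfies $I(b)\ge I_M(b)$ for all $b>b_{ph}$. Equality requires the metric to be Schwarzschild along the whole ray.*

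For $j=r^{-p}$, Result 1 covers $p\le s$ and Result 3 covers $s\le p\le s+4$. The standard static model satisfies both conditions.

### B. Image of a phantom compact object with the infalling spherical accretion

Gas falling freely from rest at infinity has $u^t=1/F$ and $u^x=-v$, where $v=\sqrt{1-F}$. This flow exists only if $F\le1$, which we assume in this subsection. The redshift factor is $g_\pm=F/(1\pm\mu v)$, with the upper sign for outgoing photons. Only outgoing photons contribute inside the shadow, so

$$H=\frac{r^{2s}j(r)\,U^s}{\mu\left(1+\mu\sqrt{1-r^2U}\right)^s}.\tag{23}$$

The denominator is nonincreasing in both $r$ and $U$. Equation (11) therefore applies whenever $r^{2s}j$ is nondecreasing. For $s=3$ this allows $j=r^{-p}$ up to $p=6$.

The emissivity may also be tied to the density of the flow. For $F<1$, a fixed accretion rate gives a density $\varrho\propto1/(r^2v)$. With $j=\varrho^\nu$ and $0<\nu\le s$, the function $H$ is still increasing in both variables.

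For an upper bound, Eq. (3) gives $(1/U)'=2x/F^2$. Integrating from $x=0$ in either direction with $F\le1$, we find

$$U\le\frac1{x^2+b_{ph}^2}.\tag{24}$$

The inequality is strict at large $x$ because $M>0$. In the standard model $g_+^3\le F^3\le F$, so $H\le U/\mu$. Hence

$$I(b)<\int_{-\infty}^\infty\frac{dx}{\sqrt{(x^2+b_{ph}^2)(x^2+b_{ph}^2-b^2)}}=\frac2{b_{ph}}K\!\left(\frac b{b_{ph}}\right)\equiv I_E(b).\tag{25}$$

Here $K$ is the complete elliptic integral of the first kind, as a function of its modulus. The function $I_E$ is the intensity of the Ellis wormhole $F=1$, $r^2=x^2+b_{ph}^2$. In Sec. III we show that the Bronnikov–Fabris family takes every value between $I_m$ and $I_E$. Together with that fact, we have the following.

**Result 4.** *Let the gas be infalling and $r^{2s}j(r)$ nondecreasing. For $0\le b<b_{ph}$, phantom hair gives $I(b)\ge I_m(b)$ and canonical hair gives $I(b)\le I_m(b)$, with equality only for Schwarzschild. In the standard model, the intensities of all phantom compact objects with a given $b_{ph}$ fill exactly the interval*

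$$I_m(b)\le I(b)<\frac2{b_{ph}}K\!\left(\frac b{b_{ph}}\right).\tag{26}$$

At the center $g_+=1-v$, and $I_m(0)=m^{-1}\int_0^1v(1-v)^3dv=1/(20m)$. The exact central range is thus

$$\frac{3\sqrt3}{20}\le b_{ph}I(0)<\pi.\tag{27}$$

Darkening at fixed mass can fail for this flow too. Take the black holes of Eq. (18) with $\kappa=1$, so that $x_w=0$. For $\delta=0$ and $x<0$,

$$U=k^2U_M(-x/k)-(k^2-1)U_M(0)\le U_M(-x/k),$$

so $F\le1-2M/r$. For small $\delta$, the condition $F<1$ persists on $[x_0,0]$ by continuity. It also holds for $x>0$ when $\delta<M$, because there $F\le(r_M+M)^2U_M<1$. In the limit $k\to1$, $\delta\to0$, Fatou's lemma gives

$$\liminf\frac{I(0)}{I_M(0)}\ge40\int_0^{\sqrt{2/3}}v(1-v)^3dv\ge2-10\left(1-\sqrt{2/3}\right)^4>1.98.\tag{28}$$

Results 1 and 4 provide a test that uses the image alone. In the standard models $bI(b)=\int_\gamma g^sd\phi$, which tends to $\pi$ as $b\to\infty$. The ratio

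$$\mathcal Q=\frac{b_{ph}I(0)}{\lim_{b\to\infty}bI(b)}\tag{29}$$

requires no knowledge of the mass, the distance or the normalization of $j$. For Schwarzschild it equals $3\sqrt3/(4\pi)$ with static gas and $3\sqrt3/(20\pi)$ with infalling gas. Any phantom hair raises $\mathcal Q$, and any canonical hair lowers it.

## III. The observed specific intensity of the regular phantom compact object

We now apply the standard models to the solution studied in Ref. [15], for which $r^2=(x+3M)^2+\alpha^2$. Put $x+3M=\alpha\cot\vartheta$ with $0<\vartheta<\pi$. Then $r=\alpha/\sin\vartheta$ and

$$F=1-\frac{3M}\alpha n(\vartheta),\qquad n(\vartheta)=-\frac{d}{d\vartheta}(\vartheta\cot\vartheta)=\sum_{l\ge1}\frac{4l\,\zeta(2l)}{\pi^{2l}}\vartheta^{2l-1}.\tag{30}$$

All coefficients are positive. Hence $n$, $n'=dn/d\vartheta$ and $n/\sin\vartheta=(n/\vartheta)(\vartheta/\sin\vartheta)$ are strictly increasing on $(0,\pi)$.

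Since $n\to\infty$ as $\vartheta\to\pi$, a horizon exists for every $\alpha$, as Bronnikov and Fabris observed [14]. At $\alpha=3\pi M/2$ the throat $\vartheta=\pi/2$ emerges from the horizon, but the object remains a black hole. A photon that reaches the throat has $dx/d\lambda\ne0$ and passes through it. The derivative $dr/d\lambda$ vanishes there only because $r'=0$.

Using $dx/r^2=dF/(3Mn')$, we write the intensity inside the shadow as

$$I(b)=\frac1{3M}\int_0^1\frac{g^s\,dF}{\mu\,n'(\vartheta)},\tag{31}$$

with

$$n(\vartheta)=\frac{\alpha(1-F)}{3M},\qquad r=\frac{3Mn(\vartheta)}{(1-F)\sin\vartheta},\qquad\mu^2=1-\frac{b^2F}{r^2}.$$

Increase $\alpha$ at fixed $M$, $F$ and $b$. Then $\vartheta$, $n'$ and $r$ increase. Therefore $\mu$ does not decrease, and neither redshift factor, $\sqrt F$ or $F/(1+\mu v)$, increases. The point $b$ stays inside the shadow because $b_{ph}=\min(r/\sqrt F)$ grows. So $I(b)$ decreases strictly in both models.

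In the variable $v\in[0,1]$, the integrand of Eq. (31) is jointly analytic in $v$ and $\alpha$. Thus $I(b)$ is analytic in $\alpha$, including at $3\pi M/2$. If emission beyond the throat is discarded, the lower limit becomes $\max\{0,1-3\pi M/(2\alpha)\}$, and $I$ is still continuous. Ref. [15] ascribes its jump to photons reflected at the throat, but Eq. (6) excludes such a reflection.

The same family completes the proof of Result 4. At fixed $z=b/b_{ph}<1$, the product $b_{ph}I$ is a continuous function of $\alpha/M$ alone, and it has the Schwarzschild value at $\alpha=0$. Now let $M\to0$ at fixed $\alpha$ in

$$I=\frac1\alpha\int_0^{\vartheta_h}\frac{g^s\,d\vartheta}{\mu},$$

where $\vartheta_h$ labels the horizon. Then $\vartheta_h\to\pi$, $b_{ph}\to\alpha$, $g\to1$ and $\mu^2\to1-z^2\sin^2\vartheta$. The integrand is bounded by $(1-z^2)^{-1/2}$, so $b_{ph}I\to2K(z)$. Every intermediate value is therefore attained.

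Outside the shadow, the static intensity is Eq. (21) with $W=r^4/x$. Write $c=3M$, $\xi=x+c$ and $N=\int_x^\infty y\,r^{-6}dy$. At fixed $U$, Eq. (4) gives $\partial x/\partial\alpha^2=-2r^4N/x$, and so

$$\frac{\partial\ln W}{\partial\alpha^2}=\frac2{r^2x^2}\left[x^2-(4\xi x-r^2)r^4N\right].\tag{32}$$

The bracket is positive if $4\xi x\le r^2$. Otherwise we use

$$N=\frac1{4r^4}-c\int_x^\infty\frac{dy}{r^6}\le\frac1{4r^4}-\frac c{5r^5},$$

which bounds the bracket from below by

$$G(r)=x^2-(4\xi x-r^2)\left(\frac14-\frac c{5r}\right).$$

For $r\ge\xi$, the inequalities $c<\xi$ and $4xc\le\xi^2$ give

$$\frac{dG}{dr}=\frac r2-\frac c5-\frac{4\xi xc}{5r^2}>\frac\xi{10}.$$

Therefore $G(r)\ge G(\xi)=(5x^2+2cx+c^2)/20>0$, and $I(b)$ increases strictly with $\alpha$.

For infalling gas outside the shadow, the substitution $U=\sin^2\chi/b^2$ gives

$$bI=\int_0^{\pi/2}(g_+^3+g_-^3)\,\frac{r^2\sin\chi}{bx}\,d\chi.$$

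The sum $g_+^3+g_-^3$ is even in $v$, and $\xi^2U$ is analytic in $M/\xi$ and $\alpha^2/\xi^2$, with value $1$ at the origin. By the implicit function theorem, $bI$ is analytic in $M/b$ and $\alpha^2/b^2$ near zero. At $M=0$ it equals $2K(\alpha/b)$. Hence $\partial I/\partial\alpha^2=\pi/(4b^3)+O(b^{-4})$.

**Result 5.** *For the Bronnikov–Fabris solution of fixed mass, in both standard models, the intensity at every point inside the shadow is analytic and strictly decreasing in $\alpha$. There is no jump at $\alpha=3\pi M/2$. Outside the shadow the intensity increases with $\alpha$, at every $b>b_{ph}$ for static gas and at sufficiently large $b$ for infalling gas.*

Finally, the image has no finite peak value, as is known for Schwarzschild [7]. Near $x=0$ we have $\mu^2=1-z^2+b^2x^2/r_{ph}^4+O(x^3)$, where $r_{ph}=r(0)$. Integration gives

$$I(b)\sim C\ln\frac1{|1-z|}\quad(z\to1),\qquad C=\frac{g_{ph}^s\,r_{ph}^2\,j(r_{ph})}{b_{ph}},\tag{33}$$

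with $g_{ph}=r_{ph}/b_{ph}$ for static gas and $g_{ph}=r_{ph}^2/b_{ph}^2$ for infalling gas.

The photon sphere lies at $\tan\vartheta=\alpha/(3M)$, where $F=\frac13+\frac2{15}\vartheta^2+O(\vartheta^4)$. In the standard static and infalling models, respectively, this gives

$$\frac C{C_M}=1+\frac{\alpha^2}{90M^2}+O(\alpha^4),\qquad\frac C{C_M}=1+\frac{\alpha^2}{10M^2}+O(\alpha^4).\tag{34}$$

Weak hair therefore strengthens the logarithmic peak.

Equation (33) also shows that Results 1 and 4 need some restriction on $j$. For $\alpha>0$, the function $r-r_m$ decreases strictly and vanishes at $x_1>0$, so $r_{ph}>3m$. With $j=r^{-p}$, the lower bound then fails near the shadow edge if $p>s+2$ for static gas, or $p>2s+2$ for infalling gas.

## IV. Summary

We have bounded the spherical accretion image of a phantom compact object without specifying its potential. For the stated emissivities, the Schwarzschild black hole has the darkest shadow among phantom objects with a given shadow radius, and the brightest among canonical black holes. In the standard models, the optimal upper bounds come from the Ellis wormhole for infalling gas at fixed $b_{ph}$, and from a thin-shell wormhole for static gas around black holes of fixed $M$ and $b_{ph}$.

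These results settle the scope of the static findings of Ref. [15]. The darker shadow holds along the whole Bronnikov–Fabris family, but it fails for other potentials in both accretion models. The brighter outer image with static gas holds for every potential. The jump in intensity does not occur.

We have not proved an analogue of Result 3 for infalling gas with a general potential. Rotation, absorption and the stability of the backgrounds are also outside this analysis.
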